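\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\spp}{\mathsf{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Sharp Convergence Rates of Population Stochastic Approximation MCMC Algorithms, Uniformly in the Population Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song, Wu and Liang proved that stochastic approximation MCMC with a fixed number $\kappa$ of chains is asymptotically normal. They deduced that, for gains $\gamma_t\propto t^{-\beta}$, its variance is $\kappa^{\beta-1}$ times that of a single chain of equal cost. Under their conditions on the transition kernel, we prove a finite-time normal approximation in every Wasserstein distance, with constants independent of $\kappa$. For $0<\beta<1$ the error is of order $\sqrt{\gamma_t/\kappa}+\gamma_t+t^{\beta-1}$ for populations as large as $\exp(ct^{1-\beta})$. Both the rate and the range of $c$ are sharp. As a consequence, $n$ samples spread over a polylogarithmic number of iterations give mean square error $O(n^{-1}\log n)$, against order $n^{-\beta}$ for one chain. Averaging the iterates removes the logarithm.
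\end{abstract}

\section{Introduction}

Stochastic approximation, which goes back to Robbins and Monro (1951), locates a zero $\theta_*$ of
\[
h(\theta)=\int H(\theta,x)\,\pi_\theta(dx)
\]
through the recursion $\theta_t=\theta_{t-1}+\gamma_tH(\theta_{t-1},x_t)$. In stochastic approximation MCMC (SAMCMC), $x_t$ is obtained from $x_{t-1}$ by one step of a kernel $P_{\theta_{t-1}}$ that leaves $\pi_{\theta_{t-1}}$ invariant. The sampler and the estimate therefore drive each other. The population version runs $\kappa$ chains with a common parameter and averages their updates.

Song, Wu and Liang (2014), referred to below as SWL, showed that $\sqrt{\kappa/\gamma_t}\,(\theta_t-\theta_*)$ has a normal limit that does not depend on $\kappa$. For $\gamma_t\propto t^{-\beta}$ with $1/2<\beta\le1$, a population thus has $\kappa^{\beta-1}$ times the variance of one chain run for $\kappa t$ iterations. Their theorem keeps $\kappa$ fixed and has no error bound. It cannot say how much of a given budget should be spent on chains, and SWL suggest 5 to 50 chains from experience.

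Three lines of work bear on this question. The first concerns limit theorems for parameter-dependent kernels. Benveniste {\it et al.} (1990), Fort (2015) and Borkar {\it et al.} (2025) prove asymptotic normality under weaker ergodicity conditions than SWL, and Lauand and Meyn (2024) prove moment bounds for all $0<\beta<1$. These results give no rate of normal approximation and do not track a population size.

The second line supplies rates; see Haque {\it et al.} (2026), Kong and Srikant (2026) and, for federated linear recursions, Levin {\it et al.} (2026). The closest result to ours is due to Zhang and Xie (2026). Assuming a moment bound on the iterates, they obtain the sharp rate $\sqrt{\gamma_t}+t^{\beta-1}$ in the Wasserstein distance $\W_p$. Like Kong and Srikant, they treat one chain whose kernel does not depend on $\theta$.

The third line studies many parallel chains. For a constant gain $\gamma$, Khodadadian {\it et al.} (2022) and Dal Fabbro {\it et al.} (2023) bound the mean square error by expressions that contain, up to logarithms, $\gamma/\kappa+\gamma^3$. Such bounds stop improving once $\kappa$ is of order $\gamma^{-2}$.

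This paper makes three contributions.
\begin{itemize}
\item We bound the $\W_p$ distance to normality for parameter-dependent kernels, for all $t$ and all $\kappa$ at once. For $\kappa=1$ this extends the rate of Zhang and Xie to SAMCMC, and for larger populations the rate is faster. The required moment bounds are proved and have no term of order $\gamma_t^q$ that is free of $\kappa$.
\item We find how large the population may be. If $\lambda$ is the local contraction rate of $h$, the normal limit and the ratio $\kappa^{\beta-1}$ hold for $\log\kappa\le(2\lambda-\eta)\sum_{s\le t}\gamma_s$, for any $\eta>0$ and $0<\beta<1$. An example shows that neither the constant $2\lambda$ nor our rate can be improved.
\item We derive a rule for dividing $n$ samples between chains and iterations. It attains mean square error $O(n^{-1}\log n)$, with a leading constant that can be made arbitrarily close to the optimal one in the same example.
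\end{itemize}

Section 2 states the results. Section 3 applies them to the population SAMC algorithm, Section 4 gives the example, and Section 5 concludes. All proofs are in the appendices.

\section{Convergence Rates for Populations of Arbitrary Size}

\subsection{Population SAMCMC Algorithm}

Let $\Theta\subset\R^d$ be compact, let $\Pi$ be a measurable nearest-point map onto $\Theta$, and let $\mX$ be a standard Borel space. Write $H_\theta=H(\theta,\cdot)$. Starting from any $\theta_0\in\Theta$ and $x_0^{(1)},\dots,x_0^{(\kappa)}\in\mX$, iteration $t\ge1$ has two steps.
\begin{itemize}
\item[(a)] Given the past $\mF_{t-1}$, draw $x_t^{(i)}\sim P_{\theta_{t-1}}(x_{t-1}^{(i)},\cdot)$ independently for $i=1,\dots,\kappa$.
\item[(b)] Put $\theta_t=\Pi\{\theta_{t-1}+\gamma_t\mu_t(H_{\theta_{t-1}})\}$, where $\mu_t(f)=\kappa^{-1}\sum_if(x_t^{(i)})$.
\end{itemize}
SWL assume that the iterates stay in $\Theta$, in which case $\Pi$ never acts. We include it so that compactness can be enforced.

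We write $|\cdot|$ for the Euclidean norm of a vector or tensor and the operator norm of a matrix. Also, $\|f\|=\sup_x|f(x)|$ and $\|X\|_p=(\E|X|^p)^{1/p}$. The distance $\W_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over couplings of the two laws. Constants $C,c>0$ may depend on the model, the gain sequence and the parameters $p$ and $a$ below. {\it They never depend on $t$, $\kappa$ or the starting point.}

\subsection{Main Theoretical Results}

\paragraph{Lyapunov condition.}
\begin{itemize}
\item[$(A_1)$] The function $h$ has exactly one zero $\theta_*$ in $\Theta$, and it is an interior point. There is a function $v$ on $\R^d$ with Lipschitz gradient such that $\nabla v^Th<0$ on $\Theta\setminus\{\theta_*\}$ and the projection in step (b) never increases $v$.
\end{itemize}
Several zeros are allowed in Corollary \ref{cor:multi}.

\paragraph{Stability condition.}
\begin{itemize}
\item[$(A_2)$] Near $\theta_*$ we have $|h(\theta)-F(\theta-\theta_*)|\le C|\theta-\theta_*|^2$, where the largest real part of an eigenvalue of the matrix $F$ is $-\lambda<0$.
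\end{itemize}

\paragraph{Conditions on the transition kernel.}
\begin{itemize}
\item[$(A_3)$] There are an integer $l\ge1$ and a probability measure $\nu$ such that, for all $\theta,\theta'\in\Theta$, $x\in\mX$ and bounded measurable $f$:
\begin{itemize}
\item[(i)] $P_\theta^l(x,\cdot)\ge c\,\nu$;
\item[(ii)] $\|H_\theta\|\le C$ and $\|H_\theta-H_{\theta'}\|\le C|\theta-\theta'|$;
\item[(iii)] $\|P_\theta f-P_{\theta'}f\|\le C|\theta-\theta'|\,\|f\|$.
\end{itemize}
\end{itemize}
These are the kernel conditions of SWL, imposed on a single chain.

\paragraph{Conditions on the gains.}
\begin{itemize}
\item[$(A_4)$] The sequence $\gamma_t>0$ is non-increasing and tends to $0$, and $\zeta_t=\frac12(\gamma_t^{-1}-\gamma_{t-1}^{-1})$ converges to some $\zeta\in[0,\lambda)$.
\end{itemize}
This is weaker than the gain condition of SWL. We speak of {\it power gains} if $\gamma_t=t_0t^{-\beta}$ for all large $t$. They satisfy $(A_4)$ with $\zeta=0$ if $0<\beta<1$, and with $\zeta=1/(2t_0)$ if $\beta=1$ and $2\lambda t_0>1$. Put
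\[
\tau_t=\sum_{s=1}^t\gamma_s,\qquad \epsilon_t=\sqrt{\gamma_t/\kappa},\qquad Z_t=\frac{\theta_t-\theta_*}{\epsilon_t},\qquad \Phi_{t,s}=\prod_{k=s+1}^t(I+\gamma_kF).
\]

The first theorem shows that adding chains reduces the error down to an exponentially small level.

\begin{theorem}\label{thm:mom}
Assume $(A_1)$--$(A_4)$, and let $p\ge1$ and $a\in(\zeta,\lambda)$. For all $t\ge1$ and $\kappa\ge1$,
\[
\|\theta_t-\theta_*\|_p\le C\big(\sqrt{\gamma_t/\kappa}+e^{-a\tau_t}\big).
\]
\end{theorem}

To isolate the leading term, write $P$, $\pi$ and $H_*$ for $P_\theta$, $\pi_\theta$ and $H_\theta$ at $\theta=\theta_*$. The sampling error at iteration $k$ is the signed measure $\Delta_k=\mu_k-\mu_{k-1}P_{\theta_{k-1}}$. For fixed $t$ define the martingale sum
\begin{equation}\label{eq:L}
L_t=\sum_{k=1}^t\Delta_k(g_k),\qquad g_k=\sum_{s=k}^t\gamma_s\Phi_{t,s}P^{s-k}H_* .
\end{equation}

\begin{lemma}\label{lem:lin}
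Under the conditions of Theorem \ref{thm:mom}, $\|\theta_t-\theta_*-L_t\|_p\le C(\epsilon_t^2+\gamma_t\epsilon_t+e^{-a\tau_t})$.
\end{lemma}

Let $u=\sum_{k\ge0}P^kH_*$ and $\bar u=Pu$. Then $\Gamma=\pi(uu^T-\bar u\bar u^T)$ is the asymptotic covariance of $H_*$ along one $P$-chain. Define $\Sigma$ and $\Sigma_t$ by
\[
(F+\zeta I)\Sigma+\Sigma(F+\zeta I)^T=-\Gamma,\qquad
\Sigma_t=\frac1{\gamma_t}\sum_{s=1}^t\gamma_s^2\,\Phi_{t,s}\Gamma\Phi_{t,s}^T .
\]
Neither matrix depends on $\kappa$. The following is our main result.

\begin{theorem}\label{thm:main}
Assume $(A_1)$--$(A_4)$ and that $\Gamma$ is positive definite. Let $p\ge1$ and $a\in(\zeta,\lambda)$. For all $t\ge1$ and $\kappa\ge1$,
\begin{equation}\label{eq:main}
\W_p\big(Z_t,\mN(0,\Sigma_t)\big)\le C\mE_t,\qquad
\mE_t=\sqrt{\frac{\gamma_t}{\kappa}}+\gamma_t+\sqrt{\frac{\kappa}{\gamma_t}}\;e^{-a\tau_t}.
\end{equation}
Moreover $\Sigma_t\to\Sigma$, and $\W_p(Z_t,\mN(0,\Sigma))\to0$ as $t\to\infty$, uniformly over
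\begin{equation}\label{eq:range}
1\le\kappa\le\gamma_te^{2a\tau_t}.
\end{equation}
For power gains, and all $t$ and $\kappa$,
\begin{equation}\label{eq:power}
\W_p\big(Z_t,\mN(0,\Sigma)\big)\le C\big\{\mE_t+(1-\beta)t^{\beta-1}\big\}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks}
\begin{itemize}
\item[1.] For $\beta<1$ and suitable $a$, the range (\ref{eq:range}) eventually contains all $\kappa\le\exp(ct^{1-\beta})$, for any $c<2\lambda t_0/(1-\beta)$. Using (\ref{eq:power}) with a slightly larger $a$, the error in this range is $O(\sqrt{\gamma_t/\kappa}+\gamma_t+t^{\beta-1})$. For $\beta=1$ the range contains all $\kappa\le t^c$ with $c<2\lambda t_0-1$.
\item[2.] For $\kappa=1$ the rate is $\sqrt{\gamma_t}+t^{\beta-1}$ if $\beta<1$, and $t^{-1/2}$ if $\beta=1$ and $\lambda t_0>1$. These are the rates that Zhang and Xie (2026) obtained for a fixed kernel. We follow them in keeping the matrix weights $\Phi_{t,s}$ and matching the finite-time covariance first. Their martingale theorem does not apply to $L_t$, because our kernel changes with $\theta_t$. Lemma \ref{lem:mart} takes its place.
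\end{itemize}

SWL allow several zeros and condition on the limit. The next corollary extends that form of their theorem to growing populations.

\begin{corollary}\label{cor:multi}
In $(A_1)$, let $h$ have finitely many zeros, all interior, with $\nabla v^Th<0$ elsewhere. Let $(A_2)$ hold at each zero, with its own matrix. Assume $(A_3)$, and that $\sum_te^{-c/\gamma_t}<\infty$ for all $c>0$. Let $\theta_*$ be a zero for which $(A_4)$ holds and $\Gamma$ is positive definite. Then for bounded Lipschitz $\varphi$ and $Z\sim\mN(0,\Sigma)$, uniformly over (\ref{eq:range}),
\[
\E\big[\{\varphi(Z_t)-\E\varphi(Z)\}\,1_{\{\lim_s\theta_s=\theta_*\}}\big]\to0 .
\]
\end{corollary}

We now compare the population estimate $\theta_t^{\rm pop}$ with the single-chain estimate $\theta_{\kappa t}^{\rm sin}$, which uses the same number of samples.

\begin{theorem}\label{thm:eff}
Assume the conditions of Theorem \ref{thm:main}, with power gains.
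\begin{itemize}
\item[(i)] As $t\to\infty$, uniformly over (\ref{eq:range}),
\[
\frac{\E|\theta_t^{\rm pop}-\theta_*|^2}{\E|\theta_{\kappa t}^{\rm sin}-\theta_*|^2}=(1+o(1))\,\kappa^{\beta-1}.
\]
\item[(ii)] Let $\beta<1$. Given a budget of $n$ samples, take the least $t$ with $2a\tau_t\ge\log n$, and take $\kappa=\lfloor n/t\rfloor$. Then $t\asymp(\log n)^{1/(1-\beta)}$ and
\[
\E|\theta_t^{\rm pop}-\theta_*|^2\sim\frac{(1-\beta)\tr\Sigma}{2a}\cdot\frac{\log n}{n},
\qquad\text{whereas}\qquad
\E|\theta_n^{\rm sin}-\theta_*|^2\sim\frac{t_0\tr\Sigma}{n^{\beta}} .
\]
\end{itemize}
\end{theorem}

For $1/2<\beta<1$, one chain can reach the covariance $n^{-1}F^{-1}\Gamma F^{-T}$ by averaging $n$ successive iterates (Polyak and Juditsky, 1992; Liang, 2010; Fort, 2015). A population reaches it in far fewer iterations.

\begin{theorem}\label{thm:avg}
Assume $(A_1)$--$(A_3)$, power gains with $0<\beta<1$, and $a\in(0,\lambda)$. Let $m\le t/2$ and $\kappa$ depend on $t$, with $\kappa\le e^{2a\tau_m}$ and $t^{1-2\beta}/\kappa\to0$. Then $\bar\theta=(t-m)^{-1}\sum_{s=m}^{t-1}\theta_s$ satisfies
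\[
\sqrt{\kappa(t-m)}\,(\bar\theta-\theta_*)\Longrightarrow\mN(0,F^{-1}\Gamma F^{-T}),
\]
and the second moments converge as well.
\end{theorem}

\noindent{\bf Remark} Take the least $m$ with $2a\tau_m\ge\log n$, let $t/m\to\infty$ arbitrarily slowly, and put $\kappa=\lfloor n/t\rfloor$. Then $\sqrt n(\bar\theta-\theta_*)$ has the limit above after little more than $(\log n)^{1/(1-\beta)}$ iterations.

\section{Population SAMC Algorithm}

\subsection{The Algorithm}

The SAMC algorithm of Liang {\it et al.} (2007) estimates the masses $\psi_j=\int_{E_j}\psi(x)dx\in(0,\infty)$ of an unnormalized density on a partition $E_1,\dots,E_J$ of $\mX$. Fix a probability vector $\varpi$ with positive entries. Let $P_\theta$ be the Metropolis--Hastings kernel, with a fixed proposal, for
\[
\pi_\theta(dx)\propto\sum_{j=1}^Je^{-\theta_j}\psi(x)1_{E_j}(x)\,dx,
\qquad\text{and let}\qquad H(\theta,x)=(1_{E_j}(x)-\varpi_j)_{j\le J}.
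\]
With these choices, steps (a) and (b) are the Pop-SAMC algorithm of SWL with a projection added. The updates preserve the hyperplane $\mathbb H=\{\theta:\sum_j\theta_j=0\}$, which we identify with $\R^{J-1}$. The target is the point of $\mathbb H$ with $\theta_{*j}=\log(\psi_j/\varpi_j)+{\rm const}$.

\subsection{Theoretical Results}

\begin{theorem}\label{thm:samc}
Let $\Theta$ be a compact convex neighborhood of $\theta_*$ in $\mathbb H$, and assume $(A_3)$-(i). Then $(A_1)$--$(A_3)$ hold, $\Gamma$ is positive definite on $\mathbb H$, and $\lambda\ge\min_j\varpi_j$, with $\lambda=1/J$ for uniform $\varpi$. Hence Theorems \ref{thm:mom}--\ref{thm:avg} apply to Pop-SAMC with the gains specified there.
\end{theorem}

The rule in Theorem \ref{thm:eff}(ii) can therefore be used with any $a<\min_j\varpi_j$, which is known in advance.

\section{An Illustrative Example}

Let $\mX=\{-1,1\}$ and let every $P_\theta(x,\cdot)$ be uniform. Take
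\[
\Theta=[-\tfrac12,\tfrac12],\qquad H(\theta,x)=-\theta+\theta^2+x/8,\qquad\theta_0=\tfrac14,\qquad\gamma_t=\tfrac12t^{-\beta},\quad0<\beta<1 .
\]
Each update is a convex combination of $\theta_{t-1}$ and a point of $[-\frac18,\frac38]$, so $\Pi$ never acts. Conditions $(A_1)$--$(A_4)$ hold with $\theta_*=0$, $v=\theta^2$, $\lambda=1$, $\Gamma=1/64$ and $\Sigma=\Gamma/2$. This one model shows that the population range, the rate and the allocation rule are all sharp.

\begin{theorem}\label{thm:sharp}
In this model:
\begin{itemize}
\item[(i)] If $\kappa\ge e^{2a\tau_t}$ with $a>\lambda$, then $Z_t\to+\infty$ in probability.
\item[(ii)] If $0<a<\lambda$, then for all large $t$ and all $\kappa$ in (\ref{eq:range}),
\[
\W_1\big(Z_t,\mN(0,\Sigma)\big)\ge c\big(\sqrt{\gamma_t/\kappa}+\gamma_t+t^{\beta-1}\big).
\]
\item[(iii)] As $n\to\infty$, $\displaystyle\min_{\kappa t\le n}\E\theta_t^2\sim\frac{(1-\beta)\Sigma}{2\lambda}\cdot\frac{\log n}{n}$.
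\end{itemize}
\end{theorem}

For $\kappa=1$, a lower bound of the order in (ii) is due to Haque {\it et al.} (2026).

\section{Conclusion}

The normal limit and the efficiency ratio of SWL persist until the sampling error $\sqrt{\gamma_t/\kappa}$ falls to about $e^{-\lambda\tau_t}$, the size of what remains of the starting point. Below that threshold we have found the sharp rate of normal approximation for $0<\beta<1$, jointly in $t$ and $\kappa$.

We have kept the setting of SWL: a compact parameter set, bounded updates and a Doeblin condition. Several of the single-chain results cited in Section 1 allow unbounded updates or weaker ergodicity, and ours do not contain them in that respect. We have not tracked the dependence of the constants on $p$, $d$ or the mixing time. As in the efficiency theorem of SWL, the chains move independently given the past, so crossover operators are not covered.

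\appendix

\section{Proof of Theorem \ref{thm:mom}}

It suffices to treat $p\ge2$. Fix $a_1\in(a,\lambda)$, set $\gamma_0=\gamma_1$, and write
\[
y_t=\theta_t-\theta_*,\qquad\delta_t=\epsilon_t+e^{-a\tau_t},\qquad w_{t,s}=e^{-a_1(\tau_t-\tau_s)},\qquad K_s=\gamma_s\Phi_{t,s}.
\]
The first three lemmas collect standard estimates.

\begin{lemma}\label{lem:ker}
There is $\rho\in(0,1)$ with $\|P_\theta^kf-\pi_\theta f\|\le C\rho^k\|f\|$. The operators $\pi_\theta$ and $R_\theta=\sum_{k\ge0}(P_\theta^k-\pi_\theta)$ are bounded and Lipschitz in $\theta$ in operator norm, and $(I-P_\theta)R_\theta=I-\pi_\theta$. In particular, $h$ is Lipschitz.
\end{lemma}

\begin{proof}
The first claim is Doeblin's theorem. The others follow from $(A_3)$ and the identities $\pi_\theta-\pi_{\theta'}=\pi_\theta(P_\theta-P_{\theta'})R_{\theta'}$ and $R_\theta+\pi_\theta=(I-P_\theta+\pi_\theta)^{-1}$.
\end{proof}

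We write $R=R_{\theta_*}$, so that $u=RH_*=H_*+\bar u$. Call a sequence {\it admissible} if it has the form $z_s=e^{-a\tau_s}+\sum_jc_j\gamma_s^{q_j}$, with finitely many fixed $q_j\ge0$ and with coefficients $c_j\in[0,1]$ that may depend on $\kappa$. For example, $\delta_s$ is admissible.

\begin{lemma}\label{lem:gain}
The following hold for $0\le s\le t$.
\begin{itemize}
\item[(i)] $\tau_t\to\infty$, $\ \gamma_s-\gamma_{s+1}\le C\gamma_{s+1}^2$, $\ \gamma_s\le Ce^{2a(\tau_t-\tau_s)}\gamma_t$, and $e^{-a\tau_t}\le C\sqrt{\gamma_t}$.
\item[(ii)] $|\Phi_{t,s}|\le Cw_{t,s}$, and $|K_{s+1}-K_s|\le C\gamma_s^2w_{t,s}$ for $s<t$.
\item[(iii)] $\rho^{t-s}\le C\rho^{(t-s)/2}w_{t,s}^3$.
\item[(iv)] If $z$ is admissible, each of the following is at most $Cz_t$:
\[
\max_{s\le t}w_{t,s}z_s,\qquad\sum_{s\le t}\gamma_sw_{t,s}z_s,\qquad\Big(\sum_{s\le t}\gamma_sw_{t,s}^2z_s^2\Big)^{1/2},\qquad\sum_{s\le t}\rho^{t-s}z_s .
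\]
\end{itemize}
\end{lemma}

\begin{proof}
By $(A_4)$, $\gamma_t\ge c/t$ and $\gamma_{s-1}/\gamma_s=1+2\zeta_s\gamma_{s-1}$. Hence $\log(\gamma_{s-1}/\gamma_s)=(2\zeta+o(1))\gamma_s$, which gives (i).

Since $F+a_1I$ is stable, there is a norm in which $I+\gamma F$ has norm at most $e^{-a_1\gamma}$ for small $\gamma$. Also $K_{s+1}-K_s=\Phi_{t,s+1}\{(\gamma_{s+1}-\gamma_s)I-\gamma_s\gamma_{s+1}F\}$. This gives (ii). Part (iii) holds because $\gamma_s\to0$.

For (iv), fix $a_2\in(a,a_1)$. If $2\zeta q\le a$, then $\gamma_s^q\le Ce^{a_2(\tau_t-\tau_s)}\gamma_t^q$. If $2\zeta q>a$, then $\gamma_s^q\le Ce^{-a\tau_s}$. Thus $z_s\le Ce^{a_2(\tau_t-\tau_s)}z_t$. Now use (iii) and the bound $\sum_{s\le t}\gamma_se^{-c(\tau_t-\tau_s)}\le C$.
\end{proof}

\begin{lemma}\label{lem:samp}
(i) If $f_k$ is a bounded, $\mF_{k-1}$-measurable random function on $\mX$, then
\[
\Big\|\sum_k\Delta_k(f_k)\Big\|_p\le C\kappa^{-1/2}\Big(\sum_k\big\|\,\|f_k\|\,\big\|_p^2\Big)^{1/2}.
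\]
(ii) Let $\phi_\theta$ be nonrandom bounded functions with $\|\phi_\theta-\phi_{\theta'}\|\le L|\theta-\theta'|$. For any $\Theta$-valued random variable $\vartheta$, adapted or not,
\[
\|\Delta_k(\phi_\vartheta-\phi_{\theta_{k-1}})\|_p\le CL\kappa^{-1/2}\|\vartheta-\theta_{k-1}\|_{4p}.
\]
\end{lemma}

\begin{proof}
Given $\mF_{k-1}$, Hoeffding's lemma shows that each coordinate of $\Delta_k(f_k)$ is centered and sub-Gaussian with variance proxy $\|f_k\|^2/\kappa$. Burkholder's and Minkowski's inequalities then give (i).

For (ii), let $\Xi(r)$ be the supremum of $|\Delta_k(\phi_\theta-\phi_{\theta_{k-1}})|$ over $\theta\in\Theta$ with $|\theta-\theta_{k-1}|\le r$. Given $\mF_{k-1}$, this process is continuous and has sub-Gaussian increments for the metric $L\kappa^{-1/2}|\theta-\theta'|$. Dudley's entropy bound (Vershynin, 2018, Theorem 8.1.6) on a ball of $\R^d$ gives $\|\Xi(r)\|_{2p}\le CL\kappa^{-1/2}r$.

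Let $r=\|\vartheta-\theta_{k-1}\|_{4p}$. The event $\{2^jr<|\vartheta-\theta_{k-1}|\le2^{j+1}r\}$ has probability at most $2^{-4pj}$. By the Cauchy--Schwarz inequality, the left side of (ii) is at most
\[
\|\Xi(r)\|_p+\sum_{j\ge0}4^{-j}\|\Xi(2^{j+1}r)\|_{2p}\le CL\kappa^{-1/2}r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:loc}
For each $r>0$ there are $t_r$, $C_r$ and $c_r>0$ such that $\Pr(|y_t|>r)\le C_re^{-c_r\kappa/\gamma_t}$ for all $t\ge t_r$ and all $\kappa$.
\end{lemma}

\begin{proof}
Constants here may depend on $r$. Let $Q\succ0$ solve $F^TQ+QF=-I$, and put $\tilde v(\theta)=(\theta-\theta_*)^TQ(\theta-\theta_*)$. By $(A_2)$ we can choose $\ell>0$ so that the ellipsoid $\{\tilde v\le4\ell\}$ lies in $\Theta\cap\{|\theta-\theta_*|\le r\}$ and $\nabla\tilde v^Th\le0$ on it. By $(A_1)$, $\nabla v^Th\le-c_1<0$ on $\Theta\cap\{\tilde v\ge\ell\}$. Put $S=(\max_\Theta v-\min_\Theta v+2\ell)/c_1$. For large $t$, choose $m$ with $S\le\tau_t-\tau_m\le S+1$. Then $\gamma_m\le C\gamma_t$ and $\sum_{m<s\le t}\gamma_s^2\le C\gamma_t$.

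For $U\in\{v,\tilde v\}$, the functions $\phi_\theta=R_\theta(\nabla U(\theta)^TH_\theta)$ and $\bar\phi_\theta=P_\theta\phi_\theta$ are bounded and Lipschitz in $\theta$. Since $|\theta_s-\theta_{s-1}|\le C\gamma_s$,
\[
\nabla U(\theta_{s-1})^T\{\mu_s(H_{\theta_{s-1}})-h(\theta_{s-1})\}
=\Delta_s(\phi_{\theta_{s-1}})+\mu_{s-1}(\bar\phi_{\theta_{s-1}})-\mu_s(\bar\phi_{\theta_s})+O(\gamma_s).
\]
Multiply by $\gamma_s$ and sum over any subinterval of $(m,t]$. By summation by parts, the last three terms contribute $O(\gamma_t)$. By the maximal Azuma--Hoeffding inequality, the first contributes at most $\ell/2$ on all subintervals, outside an event of probability $Ce^{-c\kappa/\gamma_t}$. Off that event and for large $t$, Taylor's formula gives
\begin{equation}\label{eq:descent}
U(\theta_k)-U(\theta_j)\le\sum_{s=j+1}^k\gamma_s(\nabla U^Th)(\theta_{s-1})+\ell,\qquad m\le j\le k\le t,
\end{equation}
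provided that the projections at steps $j+1,\dots,k$ do not increase $U$.

Take $U=v$, $j=m$ and $k=t$. The choice of $S$ forces $\tilde v(\theta_j)<\ell$ for some $j\in[m,t)$. We claim that $\tilde v(\theta_k)\le2\ell$ for $j\le k\le t$. If this holds up to $k-1$, no projection acts at steps $j+1,\dots,k$, because the gains are small. Then (\ref{eq:descent}) with $U=\tilde v$ gives the claim for $k$. Hence $|y_t|\le r$.
\end{proof}

The usual Poisson-equation decomposition (Benveniste {\it et al.}, 1990), used just above, leaves a remainder bounded by $C\gamma_s$ whatever the value of $\kappa$. In the next decomposition every remainder is controlled by the sampling error, by the distance to $\theta_*$, or by $\rho^s$. Put
\[
N_s=\sum_{k=1}^s\Delta_kP^{s-k},\qquad Y_s=\rho^s+\sum_{k=0}^s\rho^{s-k}|y_k|\le C .
\]
Since $\Delta_k$ annihilates constants, $\|N_s(f)\|_p\le C\kappa^{-1/2}\|f\|$ for nonrandom $f$. From $N_s=N_{s-1}P+\Delta_s$ we also get
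\begin{equation}\label{eq:N}
N_s(f)=\Delta_s(Rf)+N_{s-1}(PRf)-N_s(PRf).
\end{equation}

\begin{lemma}\label{lem:dec}
For $s\ge1$,
\begin{equation}\label{eq:dec}
y_s=y_{s-1}+\gamma_s\{Fy_{s-1}+N_s(H_*)+e_s+\omega_{s-1}-\omega_s+B_{s-1}+r_s\}.
\end{equation}
Here $e_s$ is $\Delta_s$ applied to an $\mF_{s-1}$-measurable function of norm at most $C|y_{s-1}|$, and
\begin{gather}
|\omega_s|\le CY_s,\qquad|r_s|\le C(|y_{s-1}|Y_{s-1}+\rho^s),\nonumber\\
\|B_s\|_p\le C\sum_{j=1}^s\rho^{s-j}\gamma_j(\kappa^{-1/2}+\|Y_j\|_p),\label{eq:B1}\\
\|B_s\|_p\le C\kappa^{-1/2}\sum_{j=1}^s\rho^{s-j}\gamma_j(\kappa^{-1/2}+\|Y_j\|_{4p}).\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
Iterating $\mu_s=\mu_{s-1}P+\mu_{s-1}(P_{\theta_{s-1}}-P)+\Delta_s$ gives
\begin{equation}\label{eq:mu}
\mu_s=\pi+N_s+D_s,\qquad D_s=(\mu_0-\pi)P^s+\sum_{k=1}^s\mu_{k-1}(P_{\theta_{k-1}}-P)P^{s-k}.
\end{equation}
By $(A_3)$-(iii) and Lemma \ref{lem:ker}, $|D_s(f)|\le C\|f\|Y_s$.

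Let $G_\theta=P_\theta(H_\theta+\bar u)-\bar u$. This function is Lipschitz in $\theta$, vanishes identically at $\theta=\theta_*$, and satisfies $\pi_\theta G_\theta=h(\theta)$. Therefore, on all of $\Theta$,
\begin{equation}\label{eq:G}
\pi G_\theta=h(\theta)+(\pi-\pi_\theta)G_\theta=F(\theta-\theta_*)+O(|\theta-\theta_*|^2).
\end{equation}
The definition of $\Delta_s$, followed by (\ref{eq:N}) and (\ref{eq:mu}), gives
\begin{align*}
\mu_s(H_{\theta_{s-1}})&=\Delta_s(H_{\theta_{s-1}}+\bar u)+\mu_{s-1}(\bar u)-\mu_s(\bar u)+\mu_{s-1}(G_{\theta_{s-1}})\\
&=N_s(H_*)+\Delta_s(H_{\theta_{s-1}}-H_*)+D_{s-1}(\bar u)-D_s(\bar u)+(\pi+N_{s-1}+D_{s-1})(G_{\theta_{s-1}}).
\end{align*}
Define
\[
B_s=\sum_{k=1}^s\Delta_k\big(P^{s-k}(G_{\theta_s}-G_{\theta_{k-1}})\big),\qquad
\chi_s=\sum_{k=1}^s\Delta_k(P^{s-k}RG_{\theta_{k-1}}).
\]
Then $|\chi_s|\le CY_s$, and $(I-P)R=I-\pi$ gives
\[
N_{s-1}(G_{\theta_{s-1}})=B_{s-1}+\chi_{s-1}-\chi_s+\Delta_s(RG_{\theta_{s-1}}).
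\]
Let $\gamma_sr_s^\Pi$ be the displacement caused by the projection. Then (\ref{eq:dec}) holds with
\begin{gather*}
e_s=\Delta_s(H_{\theta_{s-1}}-H_*+RG_{\theta_{s-1}}),\qquad\omega_s=D_s(\bar u)+\chi_s,\\
r_s=\pi G_{\theta_{s-1}}-Fy_{s-1}+D_{s-1}(G_{\theta_{s-1}})+r_s^\Pi .
\end{gather*}
The term $r_s^\Pi$ is bounded, and it vanishes when $s$ is large and $|y_{s-1}|$ is small. So $|r_s^\Pi|\le C(|y_{s-1}|^2+\rho^s)$. With (\ref{eq:G}), this proves the claims about $e_s$, $\omega_s$ and $r_s$.

Next, $|\theta_j-\theta_{j-1}|\le2\gamma_j|\mu_j(H_{\theta_{j-1}})|\le C\gamma_j(|N_j(H_*)|+Y_j)$. Hence, for any $p'\ge2$,
\[
\sum_{k=1}^s\rho^{s-k}\|\theta_s-\theta_{k-1}\|_{p'}\le C\sum_{j=1}^s\rho^{s-j}\gamma_j(\kappa^{-1/2}+\|Y_j\|_{p'}).
\]
The $k$th term of $B_s$ is $\Delta_k(\phi_{\theta_s}-\phi_{\theta_{k-1}})$, where $\phi_\theta=(P^{s-k}-\pi)G_\theta$ has Lipschitz constant $C\rho^{s-k}$. The bound $|\Delta_k(f)|\le2\|f\|$ now gives (\ref{eq:B1}), and Lemma \ref{lem:samp}(ii) gives (\ref{eq:B2}).
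\end{proof}

\paragraph{Proof of Theorem \ref{thm:mom}.}
Note that $\sum_{s=1}^tK_sN_s(H_*)=L_t$. By Lemma \ref{lem:gain}, $\|g_k\|\le C\gamma_kw_{t,k}$ and $\sum_k\gamma_k^2w_{t,k}^2\le C\gamma_t$. So $\|L_t\|_p\le C\epsilon_t$. Solve the linear recursion (\ref{eq:dec}), sum the $\omega$ terms by parts, and apply Lemma \ref{lem:samp}(i) to the $e_s$. This gives
\begin{align}
\|y_t-L_t\|_p\le{}&Cw_{t,0}+C\gamma_t\|Y_t\|_p+C\Big(\sum_{s=1}^t\gamma_sw_{t,s}^2\,\epsilon_s^2\|y_{s-1}\|_p^2\Big)^{1/2}\nonumber\\
&+C\sum_{s=1}^t\gamma_sw_{t,s}\big(\gamma_s\|Y_s\|_p+\|B_{s-1}\|_p+\|r_s\|_p\big).\label{eq:duh}
\end{align}

Fix $n$ and $\eta\in(0,1)$, and put $\Lambda=\max_{s\le n}\|Y_s\|_p/\delta_s<\infty$. Below, $C$ does not depend on $n$ or $\eta$, and $C_\eta$ does not depend on $n$. On a fixed initial range of $s$, $\delta_s\ge e^{-a\tau_s}$ is bounded below uniformly in $\kappa$. Together with $\gamma_s\to0$ and Lemma \ref{lem:loc}, this gives, for $s\le n$,
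\[
\gamma_s\|Y_s\|_p\le(\eta\Lambda+C_\eta)\delta_s,\qquad
\big\||y_s|Y_s\big\|_p\le\eta\Lambda\delta_s+C\Pr(|y_s|>\eta)^{1/p}\le(\eta\Lambda+C_\eta)\delta_s .
\]
By (\ref{eq:B1}) and Lemma \ref{lem:gain}, $\|B_{s-1}\|_p+\|r_s\|_p\le(C\eta\Lambda+C_\eta)\delta_s$. Insert these bounds and $|y_{s-1}|\le C$ in (\ref{eq:duh}). Lemma \ref{lem:gain}(iv) yields $\|y_t\|_p\le(C\eta\Lambda+C_\eta)\delta_t$ for $t\le n$, and then a bound of the same form for $\|Y_t\|_p$. Thus $\Lambda\le C\eta\Lambda+C_\eta$. Choosing $\eta$ with $C\eta\le1/2$, we obtain
\begin{equation}\label{eq:Y}
\|y_t\|_p\le\|Y_t\|_p\le C\delta_t\qquad\text{for all }t,\ \kappa.
\end{equation}
This proves the theorem. \qed

\section{Proofs of Lemma \ref{lem:lin}, Theorems \ref{thm:main}--\ref{thm:avg} and Corollary \ref{cor:multi}}

\subsection{Proof of Lemma \ref{lem:lin}}

The bound (\ref{eq:Y}) holds for every $p$, and $\kappa^{-1/2}\gamma_j\le C\epsilon_j$. So (\ref{eq:B2}), the bound on $r_s$ and Lemma \ref{lem:gain} give
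\begin{equation}\label{eq:second}
\|B_{s-1}\|_p+\|r_s\|_p+\epsilon_s\|y_{s-1}\|_p\le C\delta_s^2 .
\end{equation}
The sequence $z_s=\epsilon_s^2+\gamma_s\epsilon_s+e^{-a\tau_s}$ is admissible, and $\delta_s^2+\gamma_s\delta_s\le Cz_s$. The lemma follows from (\ref{eq:duh}) and Lemma \ref{lem:gain}(iv). \qed

\subsection{Proof of Theorem \ref{thm:main}}

We need two lemmas. The first is a variant of inequalities of Ledoux (2017) and Peyre (2018).

\begin{lemma}\label{lem:tr}
Let $\mathsf g$ be the standard Gaussian measure on $\R^d$ and $p\ge2$. Let $f_0,f_1\in L^p(\mathsf g)$ be probability densities with respect to $\mathsf g$, with $f_0\ge1/2$. Then $\W_p(f_0\mathsf g,f_1\mathsf g)\le C\|f_1-f_0\|_{L^p(\mathsf g)}$.
\end{lemma}

\begin{proof}
Let $f=f_1-f_0$, let $O_s$ be the Ornstein--Uhlenbeck semigroup, and put $U=\int_0^\infty O_sf\,ds$. Then $f\mathsf g=-{\rm div}(\mathsf g\nabla U)$ weakly. With $Z\sim\mathsf g$,
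\[
\nabla U(x)=\int_0^\infty\frac{e^{-s}}{\sqrt{1-e^{-2s}}}\,\E\big[Zf(e^{-s}x+\sqrt{1-e^{-2s}}\,Z)\big]\,ds .
\]
H\"older's inequality gives $\|\nabla U\|_{L^p(\mathsf g)}\le C\|f\|_{L^p(\mathsf g)}$.

Put $f_r=(1-r)f_0+rf_1\ge(1-r)/2$. The curve $f_r\mathsf g$ solves the continuity equation with velocity $\nabla U/f_r$. For such a curve, the $\W_p$ distance between the endpoints is at most $\int_0^1\|\nabla U/f_r\|_{L^p(f_r\mathsf g)}\,dr$ (Ambrosio {\it et al.}, 2008, Theorem 8.3.1). The integrand is at most $\{2/(1-r)\}^{1-1/p}\|\nabla U\|_{L^p(\mathsf g)}$, which is integrable.
\end{proof}

The second lemma is a normal approximation for a martingale $M_n$ that comes with forecasts $V_n$ and $T_n$ of the second and third moments of its remaining part. If the forecasts are exact, the defects $\alpha_n$ and $\alpha_n'$ below vanish; compare the Bartlett identities of Mykland (1994). The proof replaces one increment at a time in transport distance, as Zhai (2018) does for independent sums. Carrying the third moment avoids a logarithmic loss.

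\begin{lemma}\label{lem:mart}
Let $(M_n,V_n,T_n)$, $0\le n\le\bar n$, be adapted to $(\mG_n)$, with $\mG_0$ trivial. Here $M_n$ is an $\R^d$-valued martingale, $V_n$ is a symmetric matrix, $T_n$ is a symmetric $3$-tensor, and $M_0$, $V_{\bar n}$ and $T_{\bar n}$ are zero. Denote the three increments at step $n$ by $\xi_n$, $A_n$ and $U_n$. Suppose that, for constants $b_n>0$ and $C_0\ge1$,
\[
|\xi_n|\le C_0b_n,\qquad|A_n|\le C_0b_n^2,\qquad|U_n|\le C_0b_n^3,\qquad V_n\succeq C_0^{-1}\sum_{j>n}b_j^2\,I .
\]
Put $\bar b=\max_nb_n$ and $\sigma_n^2=\bar b^2+\sum_{j>n}b_j^2$. With $\Sym$ denoting symmetrization, put
\[
\alpha_n=\E(\xi_n^{\otimes2}+A_n\mid\mG_{n-1}),\qquad
\alpha_n'=\Sym\E(\xi_n^{\otimes3}+3\xi_n\otimes A_n+U_n\mid\mG_{n-1}).
\]
Then for $p\ge2$, with $C$ depending only on $p$, $d$ and $C_0$,
\[
\W_p\big(M_{\bar n},\mN(0,V_0)\big)\le C\Big\{\bar b+\sum_{n=1}^{\bar n}\Big(\frac{\|\alpha_n\|_p}{\sigma_n}+\frac{\|\alpha_n'\|_p}{\sigma_n^2}\Big)\Big\}.
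\]
\end{lemma}

\begin{proof}
Let $\phi=\phi_{M,W}(z)$ be the $\mN(M,W)$ density, and let $\nabla$ denote differentiation in $M$. Define
\[
\spp=\frac{\langle T,\nabla^3\phi\rangle}{6\phi},\qquad\Psi_{M,W,T}=\phi\,\{1+\tfrac12\sin(2\spp)\}.
\]
Since $\spp$ is an odd polynomial in $z-M$, the function $\Psi_{M,W,T}$ is a probability density, and it is at least $\phi/2$. Split it as $\Psi^0+\Psi^1$, where $\Psi^0=\phi(1+\spp)$, $\Psi^1=\phi S(\spp)$ and $S(x)=\frac12\sin2x-x$. We have $|S(x)|\le x^2$, $|S'(x)|\le2|x|$ and $|S''|\le2$.

Put $W_n=V_n+4pC_0\bar b^2I$ and $\Psi_n=\Psi_{M_n,W_n,T_n}$. The hypotheses give
\[
c\sigma_n^2I\preceq W_n\preceq C\sigma_n^2I,\qquad|T_n|\le C\bar b\sigma_n^2,\qquad\sigma_n^2\le\sigma_{n-1}^2\le2\sigma_n^2 .
\]
We claim that
\begin{equation}\label{eq:step}
\W_p\big(\E(\Psi_n\mid\mG_{n-1}),\Psi_{n-1}\big)\le C\Big(\frac{|\alpha_n|}{\sigma_n}+\frac{|\alpha_n'|}{\sigma_n^2}+\frac{\bar b^2b_n^2}{\sigma_n^3}\Big).
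\end{equation}

Condition on $\mG_{n-1}$. By translation and scaling we may assume $M_{n-1}=0$ and $\sigma_n=1$, so that $b_n\le\bar b\le1$. Join the two sets of parameters by the path
\[
(M,W,T)(r)=(r\xi_n,\ W_{n-1}+r^2A_n,\ T_{n-1}+r^3U_n),\qquad0\le r\le1 .
\]
Write $O^*(x)$ for a function of $z$ bounded in absolute value by
\[
Cx\,\exp\{z^TW_{n-1}^{-1}z/(4p)\}\,\phi_{0,W_{n-1}}(z).
\]
Along the path, $|M|\le C$ and $(1-\frac1{4p})W_{n-1}\preceq W\preceq(1+\frac1{4p})W_{n-1}$. Hence $\phi$ times any fixed polynomial in $|z|$ is $O^*(1)$.

The $j$th derivative of the path is $O(b_n^j)$. That of its last component is $O(\bar bb_n^j)$ for $j=0,1,2$. So, up to polynomial factors in $|z|$, both $\partial_r^j\phi/\phi$ and $\partial_r^j\spp$ are $O(b_n^j)$ for $j\le4$, and $\partial_r^j\spp=O(\bar bb_n^j)$ for $j\le2$. It follows that
\[
\partial_r^4\Psi^0=O^*(b_n^4),\qquad\partial_r^2\Psi^1=O^*(\bar b^2b_n^2).
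\]
By the heat equation, the derivative of $\Psi^0$ with respect to $W$ in a direction $A$ is $\frac12\langle A,\nabla^2\Psi^0\rangle$. Expand $\Psi^0$ to third order and $\Psi^1$ to first order at $r=0$:
\begin{align*}
\Psi_n-\Psi_{n-1}={}&\langle\xi_n,\nabla\Psi^0+\nabla\Psi^1\rangle+\tfrac12\langle\xi_n^{\otimes2}+A_n,\nabla^2\Psi^0\rangle\\
&+\tfrac16\langle\xi_n^{\otimes3}+3\xi_n\otimes A_n,\nabla^3\Psi^0\rangle+\tfrac16\langle U_n,\nabla^3\phi\rangle+O^*(\bar b^2b_n^2).
\end{align*}
The derivatives on the right are $\mG_{n-1}$-measurable. Replacing $\nabla^3\phi$ by $\nabla^3\Psi^0$ costs $O^*(b_n^3\bar b)$. Taking conditional expectations,
\[
\E(\Psi_n\mid\mG_{n-1})-\Psi_{n-1}=O^*(|\alpha_n|+|\alpha_n'|+\bar b^2b_n^2).
\]
The function $e^{|z|^2/(4p)}$ belongs to $L^p(\mathsf g)$. So Lemma \ref{lem:tr}, after the change of variables $z\mapsto W_{n-1}^{-1/2}z$, proves (\ref{eq:step}).

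By convexity of $\W_p^p$, the distance $\W_p(\E\Psi_n,\E\Psi_{n-1})$ is at most the $L^p$ norm of the right side of (\ref{eq:step}). Sum over $n$, using
\[
\sum_nb_n^2\sigma_n^{-3}\le2^{3/2}\int_{\bar b^2}^\infty x^{-3/2}dx\le C/\bar b .
\]
It remains to treat the endpoints. The density $\E\Psi_{\bar n}$ is that of $M_{\bar n}$ plus an independent $\mN(0,4pC_0\bar b^2I)$ vector, so it is within $C\bar b$ of the law of $M_{\bar n}$. By Lemma \ref{lem:tr}, $\Psi_0$ is within $C|T_0|/\sigma_0^2\le C\bar b$ of $\mN(0,W_0)$, which is within $C\bar b$ of $\mN(0,V_0)$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
For bounded $t$, (\ref{eq:main}) holds because $|Z_t|\le C/\epsilon_t$. Let $t$ be large. By Lemma \ref{lem:lin}, we may replace $Z_t$ by
\begin{equation}\label{eq:M}
\frac{L_t}{\epsilon_t}=\sum_{k=1}^t\sum_{i=1}^\kappa\big\{f_k(x_k^{(i)})-P_{\theta_{k-1}}f_k(x_{k-1}^{(i)})\big\},\qquad f_k=\frac{g_k}{\sqrt{\kappa\gamma_t}} .
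\end{equation}
Put $\ell_k=\gamma_kw_{t,k}/\sqrt{\kappa\gamma_t}$. By Lemma \ref{lem:gain},
\begin{equation}\label{eq:ell}
\|f_k\|\le C\ell_k,\qquad\kappa\sum_k\ell_k^2\le C,\qquad\max_k\ell_k\le\frac{C(\gamma_t+e^{-a\tau_t})}{\sqrt{\kappa\gamma_t}}\le C\mE_t .
\end{equation}
We also use $\delta_t\le C\sqrt{\gamma_t}$ and $\delta_t\le C\mE_t$.

\medskip\noindent{\it Step 1: forecasts from the kernel $P$.}
Let $\hat f_k(x,x')=f_k(x')-Pf_k(x)$. For a $P$-chain $(X_j)$, let $\sv_k(x)$ and $\st_k(x)$ be the second and third moment tensors of $\sum_{k<j\le t}\hat f_j(X_{j-1},X_j)$ given $X_k=x$. This sum is centered, so
\begin{align}
\sv_{k-1}&=P\sv_k+c_k,&c_k(x)&=\int\hat f_k^{\otimes2}\,P(x,dx'),\label{eq:v}\\
\st_{k-1}&=P\st_k+c_k',&c_k'(x)&=\Sym\int\big[\hat f_k^{\otimes3}+3\hat f_k\otimes\{\sv_k(x')-\sv_{k-1}(x)\}\big]P(x,dx').\label{eq:t}
\end{align}
Thus $\sv_k=\sum_{j>k}P^{j-k-1}c_j$ has oscillation at most $C\sum_{j>k}\rho^{j-k}\ell_j^2\le C\ell_k^2$, by Lemma \ref{lem:gain}(iii). This gives the first bound below. It follows that $\|c_k'\|\le C\ell_k^3$, and the same argument gives the second:
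\begin{equation}\label{eq:osc}
|\sv_k(x')-\sv_{k-1}(x)|\le C\ell_k^2,\qquad|\st_k(x')-\st_{k-1}(x)|\le C\ell_k^3\qquad\text{for all }x,x'.
\end{equation}

\medskip\noindent{\it Step 2: the size of $\sv_k$.}
By Lemma \ref{lem:gain}(ii) and (iii),
\[
g_j-K_ju=\sum_{s=j}^t(K_s-K_j)P^{s-j}H_*-K_j\sum_{s>t}P^{s-j}H_*=O\big(\gamma_jw_{t,j}(\gamma_j+\rho^{t-j})\big).
\]
The function $\bar c=P(uu^T)-\bar u\bar u^T$ has $\pi\bar c=\Gamma$. Therefore, uniformly in $x$,
\begin{equation}\label{eq:var}
\kappa\sv_k(x)=\frac1{\gamma_t}\sum_{j>k}K_j\Gamma K_j^T+O\Big(\sum_{j>k}\kappa\ell_j^2(\gamma_j+\rho^{t-j}+\rho^{j-k})\Big).
\end{equation}
For $k=0$, Lemma \ref{lem:gain}(iv) gives
\begin{equation}\label{eq:v0}
|\kappa\sv_0(x)-\Sigma_t|\le C(\gamma_t+e^{-a\tau_t})^2/\gamma_t\le C\mE_t .
\end{equation}

Fix $c_*>0$ with $e^{|F|c_*}\le3/2$, and call $k$ {\it late} if $\tau_t-\tau_k\le c_*$. For late $j$ we have $|\Phi_{t,j}-I|\le1/2$, $\gamma_j\asymp\gamma_t$ and $\ell_j\asymp\epsilon_t$. For late $k$, the main term in (\ref{eq:var}) is thus at least $c(t-k)\gamma_tI$, and the error is $O(\gamma_t)$. So there is a fixed integer $m_0\ge1$ such that $\kappa\sv_k\succeq c(t-k)\gamma_tI$ for all late $k\le t':=t-m_0$.

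For large $t$, the first late index $k_0$ satisfies $k_0\le t'$ and $(t-k_0)\gamma_t\ge c$. For $k<k_0$, (\ref{eq:v}) gives $\kappa\sv_k\succeq\kappa P^{k_0-k}\sv_{k_0}\succeq cI$. With (\ref{eq:ell}), we conclude that
\begin{equation}\label{eq:low}
\sv_k(x)\succeq c\sum_{j>k}\ell_j^2\,I\qquad\text{for all }x\text{ and }0\le k\le t'.
\end{equation}

\medskip\noindent{\it Step 3: the last $m_0$ iterations.}
The bound (\ref{eq:low}) may fail for $k>t'$, so we replace the last iterations by $P$-chains. Put $\tilde x_{t'}^{(i)}=x_{t'}^{(i)}$. For $t'<j\le t$, given the joint past, draw the pairs $(x_j^{(i)},\tilde x_j^{(i)})$ independently from maximal couplings of $P_{\theta_{j-1}}(x_{j-1}^{(i)},\cdot)$ and $P(\tilde x_{j-1}^{(i)},\cdot)$. The law of the algorithm is unchanged. Given $\mF_{t'}$, the paths $\tilde x^{(i)}$ are independent $P$-chains.

By Rosenthal's inequality, a sum of independent centered vectors, each bounded by $b$ and with total variance $\sigma^2$, has $L^p$ norm at most $C(\sigma+b)$. Let $J_j$ count the $i$ with $x_j^{(i)}\ne\tilde x_j^{(i)}$. Given the joint past, $J_j$ is a sum of independent indicators with mean at most $J_{j-1}+C\kappa|y_{j-1}|$. Induction over the $m_0$ steps and (\ref{eq:Y}) give $\|J_j\|_p\le C(1+\kappa\delta_t)$.

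Let $\tilde M$ be the sum (\ref{eq:M}) with each term of index $j>t'$ replaced by $\hat f_j(\tilde x_{j-1}^{(i)},\tilde x_j^{(i)})$. The difference between the two terms is the conditionally centered version of $f_j(x_j^{(i)})-f_j(\tilde x_j^{(i)})$. The latter is $O(\epsilon_t)$ and vanishes when the two states agree. Applying Rosenthal's inequality conditionally for each $j$,
\begin{equation}\label{eq:freeze}
\|L_t/\epsilon_t-\tilde M\|_p\le C\epsilon_t(1+\kappa\delta_t)^{1/2}\le C(\epsilon_t+\sqrt{\gamma_t\delta_t})\le C\mE_t .
\end{equation}

\medskip\noindent{\it Step 4: application of Lemma \ref{lem:mart}.}
Reveal the states $x_k^{(i)}$, $1\le k\le t'$, one at a time in lexicographic order of $(k,i)$, and give such a step the size $b_n=\ell_k$. Then reveal the $\kappa$ paths $(\tilde x_j^{(i)})_{t'<j\le t}$ one at a time, and give each of these steps the size $b_n=(\sum_{j>t'}\ell_j^2)^{1/2}$. Let $M_n$ be the revealed part of $\tilde M$. If after step $n$ chain $i$ is known up to time $k_i$, and is then at $x_i$, put
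\[
V_n=\sum_i\sv_{k_i}(x_i),\qquad T_n=\sum_i\st_{k_i}(x_i).
\]
The hypotheses of Lemma \ref{lem:mart} follow from (\ref{eq:osc}) and (\ref{eq:low}), since each $k_i$ is at most $t'$ or equal to $t$. By (\ref{eq:ell}), $\bar b\le C\mE_t$ and $\sigma_0\le C$.

For the last $\kappa$ steps, $\alpha_n$ and $\alpha_n'$ vanish by the definition of $\sv_{t'}$ and $\st_{t'}$. For a step $(k,i)$, they would vanish by (\ref{eq:v}) and (\ref{eq:t}) if $P_{\theta_{k-1}}$ were $P$. So $(A_3)$-(iii) and (\ref{eq:osc}) give $|\alpha_n|\le C\ell_k^2|y_{k-1}|$ and $|\alpha_n'|\le C\ell_k^3|y_{k-1}|$. Since $b_n\le\sigma_n$, this step contributes at most $C\delta_kb_n^2/\sigma_n$.

The steps with late $k$ contribute at most $C\delta_t\sum_nb_n^2/\sigma_n\le C\delta_t\sigma_0\le C\mE_t$. For the others $\sigma_n\ge c$, and they contribute at most
\[
C\sum_k\kappa\ell_k^2\delta_k\le\frac C{\gamma_t}\max_k(\gamma_kw_{t,k})\sum_k\gamma_kw_{t,k}\delta_k\le C\Big(1+\frac{e^{-a\tau_t}}{\gamma_t}\Big)\delta_t\le C\mE_t .
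\]
Hence $\W_p(\tilde M,\mN(0,V_0))\le C\mE_t$. We have $V_0\succeq cI$, and $|V_0-\Sigma_t|\le C\mE_t$ by (\ref{eq:v0}). So $|V_0^{1/2}-\Sigma_t^{1/2}|\le C\mE_t$. Together with (\ref{eq:freeze}), this proves (\ref{eq:main}).

\medskip\noindent{\it Step 5: the limiting covariance.}
Let $\Omega_s=\gamma_{s-1}(I+\gamma_sF)\Sigma(I+\gamma_sF)^T+\gamma_s^2\Gamma-\gamma_s\Sigma$. Telescoping gives
\begin{equation}\label{eq:Sig}
\gamma_t(\Sigma_t-\Sigma)=\sum_{s=1}^t\Phi_{t,s}\Omega_s\Phi_{t,s}^T-\gamma_0\Phi_{t,0}\Sigma\Phi_{t,0}^T .
\end{equation}
The equation defining $\Sigma$ gives $\Omega_s=2\gamma_{s-1}\gamma_s(\zeta_s-\zeta)\Sigma+O(\gamma_s^3)=o(\gamma_s^2)$. The weights $\gamma_s^2w_{t,s}^2/\gamma_t$ have bounded sum and tend to $0$ for each fixed $s$. Hence $\Sigma_t\to\Sigma$. Uniformity over (\ref{eq:range}) follows from (\ref{eq:main}) with some $a'\in(a,\lambda)$ in place of $a$, since the last term of $\mE_t$ is then at most $e^{-(a'-a)\tau_t}$.

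For power gains and large $s$, $|\zeta_s-\zeta|\le C(1-\beta)\gamma_s^{(1-\beta)/\beta}$. Lemma \ref{lem:gain}(iv) then gives $|\Sigma_t-\Sigma|\le C\{\gamma_t+(1-\beta)t^{\beta-1}+e^{-2a\tau_t}/\gamma_t\}$. Since $\Sigma\succ0$, (\ref{eq:power}) follows. \qed

\subsection{Proof of Corollary \ref{cor:multi}}

The proof of Lemma \ref{lem:loc} applies with one ellipsoid around each zero, and it bounds the distance from $\theta_t$ to the set of zeros. By the Borel--Cantelli lemma and $|\theta_t-\theta_{t-1}|\le C\gamma_t$, the iterates converge almost surely to a zero. Moreover, for small $r$, they stay within distance $r$ of their limit from time $m$ on, outside an event whose probability tends to $0$ as $m\to\infty$, uniformly in $\kappa$.

Choose linear coordinates in which the quadratic function $\tilde v$ at $\theta_*$ is $|\theta-\theta_*|^2$. Let $\mathcal B$ be the ball of radius $2r$ about $\theta_*$. For large $m$ and outside the exceptional event, $\lim_s\theta_s=\theta_*$ holds exactly when $\theta_m\in\mathcal B$. In that case the run after time $m$ coincides with the run projected on $\mathcal B$ and driven by the same random numbers. Theorem \ref{thm:main} applies to the projected run, conditionally on $\mF_m$, with $v=\tilde v$ and a slightly larger $a$. Let $t\to\infty$ and then $m\to\infty$. \qed

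\subsection{Proof of Theorem \ref{thm:eff}}

Theorem \ref{thm:main} with $p=2$ gives $\E|\theta_t^{\rm pop}-\theta_*|^2\sim(\gamma_t/\kappa)\tr\Sigma$, uniformly over (\ref{eq:range}). Applied to one chain, it gives $\E|\theta_{\kappa t}^{\rm sin}-\theta_*|^2\sim\gamma_{\kappa t}\tr\Sigma$. This proves (i).

In (ii), $\kappa\le e^{2a\tau_t}/t\le\gamma_te^{2a\tau_t}$ for large $n$, so (\ref{eq:range}) holds. Also $\gamma_t/\kappa\sim t\gamma_t/n\sim(1-\beta)\tau_t/n$ and $\tau_t\sim(\log n)/(2a)$. \qed

\subsection{Proof of Theorem \ref{thm:avg}}

Use the preceding estimates with $a'\in(a,\lambda)$ in place of $a$. For $s\ge m$ we have $e^{-a'\tau_s}\le C\sqrt{\gamma_s}e^{-a\tau_m}\le C\epsilon_s$, so $\delta_s\le C\epsilon_s$. Divide (\ref{eq:dec}) by $\gamma_s$ and sum over $m<s\le t$. Summation by parts, (\ref{eq:Y}), Lemma \ref{lem:samp}(i) and (\ref{eq:second}) give, in $L^2$,
\begin{gather*}
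\sum\frac{y_s-y_{s-1}}{\gamma_s}=O\big((\kappa\gamma_t)^{-1/2}\big),\qquad\sum e_s=O(\sqrt{\tau_t}/\kappa),\\
\omega_m-\omega_t=O(\kappa^{-1/2}),\qquad\sum(B_{s-1}+r_s)=O(\tau_t/\kappa).
\end{gather*}
All four are $o(\sqrt{t/\kappa})$. By (\ref{eq:N}), therefore,
\[
-F\sqrt{\kappa(t-m)}\,(\bar\theta-\theta_*)=\sqrt{\frac{\kappa}{t-m}}\sum_{s=m+1}^t\Delta_s(u)+o_{L^2}(1).
\]
Revealed one chain at a time, the main term is a martingale with increments $O((\kappa t)^{-1/2})$. Its predictable covariance is $(t-m)^{-1}\sum_s\{\mu_{s-1}(\bar c)+O(|y_{s-1}|)\}$. By (\ref{eq:mu}), this equals $\Gamma+(t-m)^{-1}\sum_s\{N_{s-1}(\bar c)+O(Y_{s-1})\}$, which tends to $\Gamma$ in $L^1$ by (\ref{eq:N}) and (\ref{eq:Y}). So the second moments converge, and the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives the normal limit. \qed

\section{Proofs of Theorems \ref{thm:samc} and \ref{thm:sharp}}

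\subsection{Proof of Theorem \ref{thm:samc}}

Let $q=(\pi_\theta(E_j))_{j\le J}$. Then $h(\theta)=q-\varpi$, with Jacobian $-({\rm diag}\,q-qq^T)$. For $z\in\mathbb H$,
\[
z^T({\rm diag}\,q-qq^T)z=\min_{b\in\R}\sum_jq_j(z_j-b)^2\ge(\min_jq_j)\,|z|^2,
\]
with equality for uniform $q$. This gives $(A_2)$ and the claims about $\lambda$. It also gives $(\theta-\theta_*)^Th(\theta)<0$ for $\theta\ne\theta_*$. Since $\Theta$ is convex, $(A_1)$ holds with $v=|\theta-\theta_*|^2$.

Condition $(A_3)$-(ii) is immediate. A move from $x\in E_i$ to $x'\in E_j$ is accepted with probability $\min\{1,r(x,x')e^{\theta_i-\theta_j}\}$, where $r$ does not depend on $\theta$. The map $s\mapsto\min(1,re^s)$ is $1$-Lipschitz, so $(A_3)$-(iii) holds.

Finally, suppose that $z\in\mathbb H$ and $z^T\Gamma z=0$, and put $f=z^Tu$. The kernel $P$ is a self-adjoint contraction on $L^2(\pi)$, and $\langle f,(I-P^2)f\rangle_\pi=0$. Hence $f=P^{2k}f\to\pi f=0$ in $L^2(\pi)$. So $z^TH_*=f-Pf=0$ almost everywhere. Every $E_j$ has positive mass, so all coordinates of $z$ are equal, and $z=0$. \qed

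\subsection{Proof of Theorem \ref{thm:sharp}}

In this model $K_s>0$, $\Phi_{t,0}=e^{-(1+o(1))\tau_t}$, and
\begin{equation}\label{eq:ex}
\theta_t=\tfrac14\Phi_{t,0}+L_t+\sum_{s=1}^tK_s\theta_{s-1}^2 .
\end{equation}
The variable $L_t/\epsilon_t$ is a weighted sum of independent signs, with variance $\Sigma_t$ and coefficients $O(\epsilon_t)$.

(i) By (\ref{eq:ex}), $Z_t\ge\Phi_{t,0}/(4\epsilon_t)+L_t/\epsilon_t$. The first term tends to infinity and the second is bounded in $L^2$.

For the other parts we first show that, uniformly over all $\kappa\ge1$,
\begin{equation}\label{eq:mse}
\E\theta_t^2\ge(1-o(1))\,\Sigma\epsilon_t^2 .
\end{equation}
The recursion gives $\E\theta_t^2\ge(1-2\gamma_t)\E\theta_{t-1}^2-2\gamma_t\E|\theta_{t-1}|^3+\Gamma\gamma_t\epsilon_t^2$. For fixed $\eta\in(0,1)$, Lemma \ref{lem:loc} gives $\E|\theta_{t-1}|^3\le\eta\E\theta_{t-1}^2+o(\epsilon_t^2)$, uniformly in $\kappa$. So for large $t$,
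\[
\E\theta_t^2\ge\{1-(2+2\eta)\gamma_t\}\E\theta_{t-1}^2+(1-\eta)\Gamma\gamma_t\epsilon_t^2 .
\]
Iterating, and using $\epsilon_s\ge\epsilon_t$ for $s\le t$, we get $\E\theta_t^2\ge(1-o(1))(1-\eta)\Gamma\epsilon_t^2/(2+2\eta)$. Letting $\eta\to0$ proves (\ref{eq:mse}).

(ii) Write $W$ for the distance in question. For fixed $s_0$ we have $\sum_{s>s_0}K_s=1-\Phi_{t,s_0}\to1$. So (\ref{eq:ex}) and (\ref{eq:mse}) give $W\ge\E Z_t\ge c\epsilon_t$.

Next, (\ref{eq:ex}) and Theorem \ref{thm:mom}, with $a'\in(a,1)$, give $\E|Z_t-L_t/\epsilon_t|\le C\epsilon_t+o(\gamma_t)$ on the range (\ref{eq:range}). The expectation $\E\cos(L_t/\epsilon_t)$ is a product of cosines and equals $e^{-\Sigma_t/2}+O(\epsilon_t^2)$. Testing against the cosine therefore gives
\[
W\ge c|\Sigma_t-\Sigma|-C\epsilon_t-o(\gamma_t).
\]
In (\ref{eq:Sig}) we now have $\Omega_s=\Sigma\{(1-\gamma_s)^2(\gamma_{s-1}-\gamma_s)+\gamma_s^3\}\ge0$, and the subtracted term decays faster than any power of $t$. Keeping the last $\lfloor1/\gamma_t\rfloor$ terms of the sum shows that $\Sigma_t-\Sigma\ge c(t^{\beta-1}+\gamma_t)$. Thus $W+C\epsilon_t\ge c(t^{\beta-1}+\gamma_t)$ for large $t$. Together with $W\ge c\epsilon_t$, this proves (ii).

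(iii) The upper bound follows from Theorem \ref{thm:eff}(ii) on letting $a\uparrow1$. For a minimizing pair $(t,\kappa)$, (\ref{eq:ex}) then gives $\Phi_{t,0}^2/16\le(\E\theta_t)^2\le Cn^{-1}\log n$. So $t\to\infty$ and $\tau_t\ge(\frac12-o(1))\log n$. The lower bound now follows from (\ref{eq:mse}) and $\epsilon_t^2\ge t\gamma_t/n\sim(1-\beta)\tau_t/n$. \qed

\section*{References}

\begin{description}
\item[] Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures} (2nd edition). Birkh\"auser.
\item[] Benveniste, A., M\'etivier, M. and Priouret, P. (1990). {\it Adaptive Algorithms and Stochastic Approximations}. Springer.
\item[] Borkar, V., Chen, S., Devraj, A., Kontoyiannis, I. and Meyn, S. (2025). The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning. {\it Annals of Applied Probability}, {\bf 35}.
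\item[] Dal Fabbro, N., Mitra, A. and Pappas, G.J. (2023). Federated TD learning over finite-rate erasure channels: linear speedup under Markovian sampling. arXiv:2305.08104.
\item[] Fort, G. (2015). Central limit theorems for stochastic approximation with controlled Markov chain dynamics. {\it ESAIM: Probability and Statistics}, {\bf 19}, 60--80.
\item[] Hall, P. and Heyde, C.C. (1980). {\it Martingale Limit Theory and Its Application}. Academic Press.
\item[] Haque, S.U., Wang, Z., Zhang, Z. and Maguluri, S.T. (2026). How accurately can a Gaussian approximate stochastic approximation iterates? arXiv:2602.13906.
\item[] Khodadadian, S., Sharma, P., Joshi, G. and Maguluri, S.T. (2022). Federated stochastic approximation under Markov noise and heterogeneity: applications in reinforcement learning. arXiv:2206.10185.
\item[] Kong, S.T. and Srikant, R. (2026). Finite-sample Wasserstein error bounds and concentration inequalities for nonlinear stochastic approximation. arXiv:2602.02445.
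\item[] Lauand, C.K. and Meyn, S. (2024). Revisiting step-size assumptions in stochastic approximation. arXiv:2405.17834.
\item[] Ledoux, M. (2017). On optimal matching of Gaussian samples. {\it Zapiski Nauchnykh Seminarov POMI}, {\bf 457}, 226--264.
\item[] Levin, I., Shuklin, M., Moulines, E., Mangold, P. and Samsonov, S. (2026). Gaussian approximation and multiplier bootstrap for federated linear stochastic approximation. arXiv:2605.19629.
\item[] Liang, F. (2010). Trajectory averaging for stochastic approximation MCMC algorithms. {\it Annals of Statistics}, {\bf 38}, 2823--2856.
\item[] Liang, F., Liu, C. and Carroll, R.J. (2007). Stochastic approximation in Monte Carlo computation. {\it Journal of the American Statistical Association}, {\bf 102}, 305--320.
\item[] Mykland, P.A. (1994). Bartlett type identities for martingales. {\it Annals of Statistics}, {\bf 22}, 21--38.
\item[] Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. {\it ESAIM: Control, Optimisation and Calculus of Variations}, {\bf 24}, 1489--1501.
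\item[] Polyak, B.T. and Juditsky, A.B. (1992). Acceleration of stochastic approximation by averaging. {\it SIAM Journal on Control and Optimization}, {\bf 30}, 838--855.
\item[] Robbins, H. and Monro, S. (1951). A stochastic approximation method. {\it Annals of Mathematical Statistics}, {\bf 22}, 400--407.
\item[] Song, Q., Wu, M. and Liang, F. (2014). Weak convergence rates of population versus single-chain stochastic approximation MCMC algorithms. {\it Advances in Applied Probability}, {\bf 46}, 1059--1077. arXiv:1310.7479.
\item[] Vershynin, R. (2018). {\it High-Dimensional Probability}. Cambridge University Press.
\item[] Zhai, A. (2018). A high-dimensional CLT in $\W_2$ distance with near optimal convergence rate. {\it Probability Theory and Related Fields}, {\bf 170}, 821--845.
\item[] Zhang, Y. and Xie, Q. (2026). Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.
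\end{description}

\end{document}
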